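# Class groups of number fields with the same zeta function can differ arbitrarily

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an old question whether, for every prime $p$, there are number fields with the same Dedekind zeta function and different $p$-class numbers. We show that there are. More strongly, given any finite abelian groups $A_1,\dots,A_n$, there are number fields $K_i$ with isomorphic adele rings and a finite abelian group $C$ such that $\mathrm{Cl}(K_i)\cong A_i\oplus C$ for all $i$. In particular, every positive rational number is a quotient of class numbers of two fields with the same zeta function.

## 1. Introduction

Two number fields are *arithmetically equivalent* if they have the same Dedekind zeta function. They are *locally isomorphic* if $K\otimes\mathbb Q_\ell\cong K'\otimes \mathbb Q_\ell$ for all $\ell\le\infty$. Locally isomorphic fields have isomorphic adele rings and are arithmetically equivalent. The zeta function determines the product of the class number $h(K)$ and the regulator. We ask what it determines about the class group $\mathrm{Cl}(K)$.

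### Previous results

- Perlis [Pe] showed that arithmetically equivalent fields have isomorphic $p$-class groups if $p$ does not divide the degree of their Galois closure. Prasad [Pr] and Sutherland [Su] studied stronger equivalences that force the class groups to be isomorphic.
- De Smit and Perlis [SP] found arithmetically equivalent, and even locally isomorphic, fields with different $2$-class numbers.
- De Smit [S1] addressed the question for odd $p$, and found examples for $p=3$ by computation. Bosma and de Smit [BS] studied degrees up to $15$, where every class number quotient is a power of $2$, $3$ or $5$.
- De Smit [S2] proved that an example for an odd prime $p$ must have degree at least $2p+2$.
- Bartel and Page [BP] solved the geometric analogue. For every finite set of primes, they constructed isospectral hyperbolic $3$-manifolds whose torsion homology differs at exactly those primes. They record the question for number fields, even for one prime at a time, as an old open problem.

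To my knowledge, that problem has remained open, and the known examples come from computations with small primes.

### New results

**Theorem A.** *Let $A_1,\dots,A_n$ be finite abelian groups, with $n\ge2$. There exist totally real, pairwise locally isomorphic number fields $K_1,\dots,K_n$ and a finite abelian group $C$ such that*
$$\mathrm{Cl}(K_i)\cong A_i\oplus C\qquad(1\le i\le n).$$

Taking $A_1=\mathbb Z/a$ and $A_2=\mathbb Z/b$ gives the following.

**Corollary.** *Every positive rational number equals $h(K)/h(K')$ for some number fields $K,K'$ with $\zeta_K=\zeta_{K'}$.*

The case $b=1$ with $a$ squarefree gives the full number-theoretic analogue of the theorem of Bartel and Page.

For a single odd prime we come within a factor of two of de Smit's lower bound. We can also remove the common summand at that prime.

**Theorem B.** *For every odd prime $p$ there are infinitely many pairs $K,K'$ of totally real, locally isomorphic fields of degree $4p$ with $\mathrm{Cl}(K)\cong\mathrm{Cl}(K')\oplus\mathbb Z/p$.*

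**Theorem C.** *Let $p$ be an odd prime.*

1. *Any two finite abelian $p$-groups are the $p$-class groups of two totally real, locally isomorphic fields.*
2. *There are locally isomorphic fields $K,K'$ such that $K$ has an infinite $p$-class field tower, while $p\nmid h(K')$.*

All three theorems are unconditional. We do not control $C$ in Theorem A. Taking $C=0$ would in particular realise every finite abelian group as the class group of a number field.

### Method

Class field theory can control $p$-class groups in $p$-extensions, but such extensions change the rest of the class group unpredictably. The main new idea is an operation, called *surgery*, which changes the rest of the class group *in the same way* for all the $K_i$ (§2). At $p$, a well-chosen surgery multiplies the orders of the relevant cyclic factors by $p$ and adds prescribed numbers of factors $\mathbb Z/p$ (§3). We can therefore treat the odd primes one after another.

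The tools in §3 are classical: genus theory, Rédei matrices and governing fields. The prime $2$ is treated first and separately (§4), using a theorem of Ozaki in the form proved by Hajir, Maire and Ramakrishna. Theorems B and C do not use that theorem.

### Conventions

We write $\mathrm{Cl}_p$ for the $p$-part of the class group, and $\operatorname{rk}Y=\dim_{\mathbb F_p}Y/pY$. A finite abelian $p$-group $Y$ is determined up to isomorphism by $pY$ and $\operatorname{rk}Y$. Every pair $(D,r)$ with $r\ge\operatorname{rk}D$ arises in this way. Cancellation holds for direct sums of finite abelian groups and for products of étale algebras.

## 2. Frames and surgery

A **frame** $(M/F;s_1,\dots,s_n)$, with $n\ge2$, is a Galois extension of totally real number fields together with a basis $s_1,\dots,s_n$ of $\Delta=\mathrm{Gal}(M/F)\cong(\mathbb Z/2)^n$. Its fields are the fixed fields $K_i=M^{s_i}$. We call the frame **balanced** if the $K_i$ are pairwise locally isomorphic.

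Let $\gamma:\Delta\to\{\pm1\}$ be the character with $\gamma(s_i)=-1$ for all $i$. Put $Z=\ker\gamma$ and $F_\gamma=M^Z$. Then
$$K_i\otimes_FF_\gamma\cong M\quad\text{as $F_\gamma$-algebras, for every } i.\tag{1}$$

Let $\Psi$ be the set of characters of $\Delta$ other than $1$ and $\gamma$. It contains the characters $\alpha_i$ defined by $\alpha_i(s_j)=1$ if and only if $i=j$.

For odd $p$, every $\mathbb Z_p[\Delta]$-module is the direct sum of its eigenspaces, which we denote by superscripts. Since $\mathrm{Cl}_p(M^H)\cong\mathrm{Cl}_p(M)^H$ for $H\le\Delta$, we have
$$\mathrm{Cl}_p(K_i)\cong\mathrm{Cl}_p(F)\oplus Y_i,\qquad Y_i=\bigoplus_{\psi\in\Psi,\ \psi(s_i)=1}\mathrm{Cl}_p(M)^\psi.\tag{2}$$

For an odd prime $p$, a **$p$-surgery** on a frame is a cyclic extension $M'/M$ of degree $p$ such that:

- $M'/F$ is Galois, and $\Delta$ acts on $P=\mathrm{Gal}(M'/M)$ through $\gamma$;
- every prime ramified in $M'/M$ lies over a prime of $F$ that splits completely in $M$.

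Fix a generator $\sigma$ of $P$ and a splitting $G=\mathrm{Gal}(M'/F)=P\rtimes\Delta$. The subgroup $Z$ is central in $G$. Put $F'=M'^{\Delta}$. Since $p$ is odd, $M'$ is totally real, so $(M'/F';s_1,\dots,s_n)$ is a new frame. We have $[F':F]=p$, and the new fields are $K_i'\cong K_i\otimes_FF'$. Primed symbols will refer to the new frame.

**Lemma 1.** *Surgery on a balanced frame gives a balanced frame.*

*Proof.* Let $v$ be a finite place of $F$. We claim that
$$(K_i'\times K_j)\otimes_FF_v\cong(K_j'\times K_i)\otimes_FF_v.\tag{3}$$
If $v$ splits in $F_\gamma$, then $K_i\otimes_FF_v$ is independent of $i$ by (1). Hence so is $K_i'\otimes_FF_v$, and (3) follows.

Otherwise, consider the decomposition group of $v$ in the dihedral group $G/Z=\mathrm{Gal}(F'F_\gamma/F)$. It contains a reflection. If it were the whole group, the inertia group would be normal with cyclic quotient, and so would contain $P$. The definition of surgery excludes this, so the decomposition group has order $2$. Therefore
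$$F'\otimes_FF_v\cong F_v\times(F_\gamma\otimes_FF_v)^{(p-1)/2}.$$
By (1), $K_i'\otimes_FF_v\cong(K_i\otimes_FF_v)\times(M\otimes_FF_v)^{(p-1)/2}$, which again gives (3).

Now take the product of (3) over all $v\mid\ell$, and cancel $K_i\otimes\mathbb Q_\ell\cong K_j\otimes\mathbb Q_\ell$. At infinity, the $K_i'$ are totally real of equal degree. ∎

**Lemma 2.** *For any $p$-surgery and any prime $\ell\ne p$, including $\ell=2$, there is a group $D_\ell$ such that*
$$\mathrm{Cl}_\ell(K_i')\cong\mathrm{Cl}_\ell(K_i)\oplus D_\ell\quad\text{for all }i.$$

*Proof.* We use the principle, going back to [Pe], that class groups depend additively on permutation modules. For a $\mathbb Z_\ell[G]$-lattice $T$, put $T^\vee=\mathrm{Hom}(T,\mathbb Q_\ell/\mathbb Z_\ell)$ and
$$\Phi(T)=\ker\Big(H^1(G_F,T^\vee)\to\prod_IH^1(I,T^\vee)\Big).$$
Here $I$ runs over the inertia subgroups of the absolute Galois group $G_F$, including those at infinite places. The functor $\Phi$ is additive. By Shapiro's lemma and Mackey's formula, $\Phi(\mathbb Z_\ell[G/H])$ is the group of everywhere unramified $\mathbb Q_\ell/\mathbb Z_\ell$-valued characters of the absolute Galois group of $M'^H$. It is thus dual to $\mathrm{Cl}_\ell(M'^H)$.

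Let $T_i=\mathbb Z_\ell[G/\langle s_i\rangle]$, and let $\varepsilon=1-\frac1p\sum_{k=0}^{p-1}\sigma^k$, a central idempotent. Then
$$T_i\cong\mathbb Z_\ell[G/P\langle s_i\rangle]\oplus\varepsilon T_i,$$
and $P\langle s_i\rangle$ has fixed field $K_i$. It therefore suffices to prove $\varepsilon T_i\cong\varepsilon T_j$.

Since $G=(P\times Z)\rtimes\langle s_i\rangle$, the module $\varepsilon T_i$ is free of rank one over the commutative ring $\Lambda=\varepsilon\mathbb Z_\ell[P\times Z]$, with a generator $x_i$ fixed by $s_i$. Write $s_j=zs_i$ with $z\in Z$, and put
$$y=(\sigma+z\sigma^{-1})x_i.$$
Then $s_jy=z(\sigma^{-1}+z\sigma)x_i=y$. Moreover,
$$(\sigma+z\sigma^{-1})(\sigma-z\sigma^{-1})=\sigma^{-2}(\sigma^4-1).$$
The right side divides $p$ in $\Lambda$, so it is a unit. Hence $y$ is also a free generator of $\varepsilon T_i$. The $\Lambda$-linear map $x_j\mapsto y$ is the required $G$-isomorphism. ∎

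## 3. The effect of surgery at $p$

Fix a frame and an odd prime $p$. Put $f=[F:\mathbb Q]$ and $d_\psi=\operatorname{rk}\mathrm{Cl}_p(M)^\psi$.

**Proposition 3.** *Let $t$ and $(e_\psi)_{\psi\in\Psi}$ be integers with*
$$1\le e_\psi\le f,\qquad t\ge d_\psi+e_\psi\qquad(\psi\in\Psi).$$
*There is a $p$-surgery such that, for every $\psi\in\Psi$,*
$$p\cdot\mathrm{Cl}_p(M')^\psi\cong\mathrm{Cl}_p(M)^\psi,\qquad\operatorname{rk}\mathrm{Cl}_p(M')^\psi=t-e_\psi.$$
*If in addition $p\nmid h(F_\gamma)$ and $t\le f-1$, we can also arrange that $p\nmid h(F'_\gamma)$.*

### 3.1. Two lemmas from class field theory

Call a finite set $S$ of primes of $M$ **admissible** if its members do not divide $p$ and lie over distinct primes of $F$, each of which splits completely in $M(\mu_p)$. Write $\Delta S$ for the set of their conjugates. For $w\in S$, the group $\mathcal O_w^\times/\mathcal O_w^{\times p}$ of local units modulo $p$-th powers has order $p$.

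Let $J$ be the idele group of $M$. Let $H_S$ be the space of continuous homomorphisms $\varphi:J/M^\times\to\mathbb F_p$ that are unramified outside $\Delta S$. We write $\varphi_w:M_w^\times\to\mathbb F_p$ for the local components. Put
$$V_S=\{x\in M^\times/M^{\times p}:\ \mathrm{ord}_w(x)\equiv0\bmod p\ \text{ for all finite }w\notin\Delta S\}.$$
Both $H_S$ and $V_S$ are finite $\mathbb F_p[\Delta]$-modules. For a finite prime $w\notin\Delta S$, an element of $V_S$ defines an element of $\mathcal O_w^\times/\mathcal O_w^{\times p}$.

We have $H_\emptyset=\mathrm{Hom}(\mathrm{Cl}(M),\mathbb F_p)$. With $E=\mathcal O_M^\times$, there is an exact sequence
$$0\to E/E^p\to V_\emptyset\to\mathrm{Cl}(M)[p]\to0,\tag{4}$$
in which $x$ maps to $[\mathfrak a]$ when $(x)=\mathfrak a^p$. Since $M$ is totally real, Dirichlet's theorem gives $(E\otimes\mathbb Q)\oplus\mathbb Q\cong\mathbb Q[\Delta]^f$. So $(E/E^p)^\psi$ has dimension $f$ for $\psi\ne1$, and dimension $f-1$ for $\psi=1$.

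**Lemma 4.** *Let $T\subseteq S$ be admissible, and let $\psi$ be a character of $\Delta$. Suppose given homomorphisms $g_w:M_w^\times\to\mathbb F_p$ for $w\in T$, and $g_w:\mathcal O_w^\times\to\mathbb F_p$ for $w\in S\setminus T$. There is a $\varphi\in H_S^\psi$ whose local components restrict to the $g_w$ if and only if*
$$\sum_{w\in S}g_w(x)=0\quad\text{for all }x\in V_T^\psi.$$

*Proof.* Let $J_T$ be the open subgroup of ideles that are units at all finite primes outside $\Delta T$. Since $\Delta$ acts freely on $\Delta S$, there is a unique $\psi$-eigencharacter $g:J_T\to\mathbb F_p$ with the given components at $S$ and trivial components outside $\Delta S$.

An element $x\in M^\times$ represents a class in $V_T$ exactly when $x=bj^p$ with $b\in J_T$ and $j\in J$. Here $b$ is unique modulo $J_T^p$. The elements $b$ so obtained form the kernel of $J_T\to J/M^\times J^p$. The target is an $\mathbb F_p$-vector space, so $g$ extends to $J/M^\times$ if and only if the linear form $x\mapsto g(b)$ on $V_T$ is zero. Any extension is continuous and unramified outside $\Delta S$, and we may replace it by its $\psi$-component.

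Finally, this linear form vanishes on the eigenspaces other than $V_T^\psi$, and on $V_T^\psi$ it equals $|\Delta|\sum_{w\in S}g_w$. ∎

**Lemma 5.** *Let $S$ be admissible, let $\lambda:V_S\to\mathbb F_p$ be linear, and let $c\in\mathrm{Cl}(M)/p$. There exist a prime $w\notin S$ and a surjection $\kappa:\mathcal O_w^\times\to\mathbb F_p$ such that $S\cup\{w\}$ is admissible, $[w]=c$, and $\kappa$ induces $\lambda$ on $V_S$.*

*Proof.* Put $L_1=M(\mu_p,V_S^{1/p})$. Let $L_2/M$ be the unramified abelian extension with group $\mathrm{Cl}(M)/p$. Complex conjugation fixes $M$ and acts by inversion on $\mathrm{Gal}(L_1/M(\mu_p))=\mathrm{Hom}(V_S,\mu_p)$. Therefore $\mathrm{Gal}(L_1/M)$ has no quotient of order $p$, and $L_1\cap L_2=M$.

Fix a generator $\zeta$ of $\mu_p$. There is thus an element $g\in\mathrm{Gal}(L_1L_2/M(\mu_p))$ that induces $c$ on $L_2$ and multiplies $x^{1/p}$ by $\zeta^{\lambda(x)}$ for each $x\in V_S$. The extension $L_1L_2/F$ is Galois. By Chebotarev's theorem, infinitely many of its unramified primes $\mathfrak W$ have Frobenius $g$. Choose one that does not lie over $p$ or $\Delta S$. Let $w$ be the prime of $M$ below it, and define $\kappa$ by $u^{(Nw-1)/p}\equiv\zeta^{\kappa(u)}\pmod{\mathfrak W}$. ∎

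### 3.2. Construction of the surgery

For $\psi\in\Psi$, choose a subspace $W_\psi\subset(E/E^p)^\psi$ of codimension $e_\psi$. By (4), its codimension in $V_\emptyset^\psi$ is
$$m_\psi=d_\psi+e_\psi\le t.$$

We construct admissible sets $S_j=\{w_1,\dots,w_j\}$ for $j\le t$, and abbreviate $H_j=H_{S_j}$ and $V_j=V_{S_j}$. At step $j$ we specify a linear form $\lambda_j$ on $V_{j-1}$ and a class $c_j\in\mathrm{Cl}(M)/p$. Lemma 5 then provides $w_j$ and $\kappa_j$.

We extend $\kappa_j$ to a homomorphism $\chi_j:M_{w_j}^\times\to\mathbb F_p$. This extension is arbitrary for $j<t$, and is given by rule (c) below for $j=t$. Since $\kappa_j$ is onto, we can choose a uniformiser $\pi_j$ with $\chi_j(\pi_j)=0$. Define the Rédei map
$$R_j^\psi:H_j^\psi\to\mathbb F_p^{\,j},\qquad\varphi\mapsto(\varphi_{w_i}(\pi_i))_{i\le j}.$$
We shall ensure that
$$R_j^\psi\text{ is injective and }\dim H_j^\psi=j-e_\psi\qquad(\psi\in\Psi,\ m_\psi\le j\le t).\tag{5}$$

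The eigencomponents of $\lambda_j$ and $c_j$ can be specified independently. We use the following rules. Components not mentioned are arbitrary.

**(a) The case $\psi\in\Psi$, $j\le m_\psi$.** Arrange that $\lambda_1,\dots,\lambda_{m_\psi}$ restrict on $V_\emptyset^\psi$ to a basis of the annihilator of $W_\psi$. Arrange also that $c_1^\psi,\dots,c_{m_\psi}^\psi$ span $(\mathrm{Cl}(M)/p)^\psi$.

We check (5) for $j=m_\psi$. If $\varphi\in H_{m_\psi}^\psi$, then on units $\varphi_{w_i}=a_i\kappa_i$ for some $a_i\in\mathbb F_p$. Lemma 4 with $T=\emptyset$ gives $\sum a_i\lambda_i=0$ on $V_\emptyset^\psi$, so all $a_i$ vanish. Thus $H_{m_\psi}^\psi=H_\emptyset^\psi$, which has dimension $d_\psi=m_\psi-e_\psi$. On this space the Rédei map is $\varphi\mapsto(\varphi(c_i))_i$, which is injective.

**(b) The case $\psi\in\Psi$, $j>m_\psi$.** By (5) for $j-1$, and because $e_\psi\ge1$, there is a vector $(a_i)_{i<j}$ outside the image of $R_{j-1}^\psi$. Set
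$$\lambda_j=-\sum_{i<j}a_i\,\mathrm{ord}_{w_i}\quad\text{on }V_{j-1}^\psi.$$
Lemma 4 with $T=S_{j-1}$ gives $\varphi\in H_j^\psi$ with $\varphi_{w_i}=a_i\,\mathrm{ord}_{w_i}$ for $i<j$, and $\varphi_{w_j}=\kappa_j$ on units. Then $H_j^\psi=H_{j-1}^\psi\oplus\mathbb F_p\varphi$. The first $j-1$ coordinates of $R_j^\psi(\varphi)$ are $(a_i)_{i<j}$. So the first $j-1$ coordinates of $R_j^\psi$ already define an injective map. This proves (5) for $j$, whatever the extension $\chi_j$ is.

**(c) The case $\psi=\gamma$, $j=t$.** Set $\lambda_t=-\sum_{i<t}\chi_i$ on $V_{t-1}^\gamma$. Lemma 4 gives $\chi\in H_t^\gamma$ with $\chi_{w_i}=\chi_i$ for $i<t$, and $\chi_{w_t}=\kappa_t$ on units. Define $\chi_t=\chi_{w_t}$.

**(d) The additional hypothesis.** Suppose that $p\nmid h(F_\gamma)$ and $t\le f-1$. Then $H_\emptyset^1=H_\emptyset^\gamma=0$, where the superscript $1$ denotes the trivial character. Choose $\lambda_1,\dots,\lambda_t$ linearly independent on $V_\emptyset^1$, and $\lambda_1,\dots,\lambda_{t-1}$ linearly independent on $V_\emptyset^\gamma$. The argument in (a) gives $H_t^1=H_{t-1}^\gamma=0$. Hence in this case
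$$H_t^1=0,\qquad H_t^\gamma=\mathbb F_p\chi.\tag{6}$$

Put $S=S_t$, and let $M'/M$ be the cyclic extension of degree $p$ defined by $\chi$. Since $\chi$ is a $\gamma$-eigencharacter, $M'/M$ is a $p$-surgery. It is totally ramified at $\Delta S$ and unramified elsewhere.

### 3.3. Computation of the class group

Put $X=\mathrm{Cl}_p(M')$. Let $\mathfrak m=(p,\sigma-1)$ be the maximal ideal of the local ring $\mathbb Z_p[P]$, and let $N$ be the norm from $M'$ to $M$.

**Step 1: genus theory.** We claim that $\varphi\mapsto\varphi\circ N$ induces a $\Delta$-isomorphism
$$H_S/\mathbb F_p\chi\ \cong\ \mathrm{Hom}(X/\mathfrak mX,\mathbb F_p).\tag{7}$$
On the units at $w\in\Delta S$, the character $\varphi_w$ is a multiple of $\chi_w$, which kills norms. So $\varphi\circ N$ is everywhere unramified. It is also $P$-invariant. By class field theory, it vanishes exactly when $\varphi\in\mathbb F_p\chi$.

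Conversely, let $\theta\neq0$ be a $P$-invariant character $X\to\mathbb F_p$, and let $L/M'$ be the unramified extension it defines. Then $\mathrm{Gal}(L/M)$ is a central extension of the cyclic group $P$, so it is abelian. The inertia group at $w_1$ is a complement to $\mathrm{Gal}(L/M')$. Thus $\theta$ extends to a homomorphism $\mathrm{Gal}(L/M)\to\mathbb F_p$, which belongs to $H_S$. This proves (7).

Since $Z$ is central in $G$, we have a decomposition of $G$-modules
$$X=X^Z\oplus X^\sharp,\qquad X^Z=X^1\oplus X^\gamma,\qquad X^\sharp=\bigoplus_{\psi\in\Psi}X^\psi.$$
Under the additional hypothesis, (6), (7) and Nakayama's lemma give $X^Z=0$. Since $X^Z\cong\mathrm{Cl}_p(F'_\gamma)$, this proves the last assertion of the proposition.

**Step 2: $P$ acts trivially on $X^\sharp$.** Let $\mathfrak P_j$ be the prime of $M'$ above $w_j$. Let $X_0\subseteq X^\sharp$ be generated by the components $[\mathfrak P_j]^\psi$, for $j\le t$ and $\psi\in\Psi$. All conjugates of the $\mathfrak P_j$ are fixed by $P$, so $P$ acts trivially on $X_0$.

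Since $\chi_{w_j}(\pi_j)=0$, the element $\pi_j$ is the norm of a uniformiser at $\mathfrak P_j$. Hence for $\varphi\in H_S^\psi$ we have
$$(\varphi\circ N)([\mathfrak P_j]^\psi)=\varphi_{w_j}(\pi_j).$$
By (5) and (7), no nonzero character of $X^\sharp/\mathfrak mX^\sharp$ vanishes on $X_0$. Nakayama's lemma gives $X_0=X^\sharp$.

It follows that $\mathfrak mX^\sharp=pX^\sharp$. Therefore
$$\operatorname{rk}X^\psi=\dim H_S^\psi=t-e_\psi\qquad(\psi\in\Psi).$$

**Step 3: the group $pX^\psi$.** Let $\psi\in\Psi$, and let $\iota:\mathrm{Cl}_p(M)\to X$ be extension of ideals. The norm $X\to\mathrm{Cl}_p(M)$ is onto, because $M'/M$ is ramified. Both maps commute with $\Delta$. By Step 2, $\iota N=1+\sigma+\dots+\sigma^{p-1}$ acts on $X^\psi$ as multiplication by $p$. Thus
$$pX^\psi=\iota(\mathrm{Cl}_p(M)^\psi).$$

It remains to show that $\iota$ is injective on $\mathrm{Cl}_p(M)^\psi$. Suppose that $[\mathfrak a]$ lies in this group and that $\mathfrak a\mathcal O_{M'}=(y)$. Then $x=Ny$ generates $\mathfrak a^p$, so it defines an element of $V_\emptyset$. Its component $x^\psi$ maps to $[\mathfrak a]$ in (4).

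The group of norms from $M'$ is $\Delta$-stable, so $x^\psi$ is also represented by a norm. Hence $\kappa_j(x^\psi)=\chi_{w_j}(x^\psi)=0$ for all $j$. By rule (a), $x^\psi\in W_\psi\subset E/E^p$. So $[\mathfrak a]=0$ by (4). This completes the proof of Proposition 3. ∎

## 4. The prime 2

We use the following result. Ozaki [O] proved the version for totally complex fields. The form below is the main theorem of [HMR] with $p=2$ and base field $\mathbb Q$; the extensions constructed there ramify only at finite primes.

**Theorem (Ozaki; Hajir–Maire–Ramakrishna).** *For every finite $2$-group $\Gamma$, there is a totally real number field $k$ whose maximal pro-$2$ extension unramified at all finite and infinite places has Galois group $\Gamma$.*

Let $G_1=\mathbb Z/8\rtimes(\mathbb Z/8)^\times$, where $(b,a)$ acts on $\mathbb Z/8$ by $x\mapsto ax+b$. Define $\eta(\pm1)=0$ and $\eta(\pm3)=4$, and put
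$$U=\{(0,a)\},\qquad U'=\{(\eta(a),a)\},$$
where $a$ runs over $(\mathbb Z/8)^\times$. This is the classical Gassmann triple used in [SP] and [BP]. Subscripts $U$ and $U'$ denote coinvariants.

**Lemma 6.** *For every finite abelian $2$-group $B$, there is a $G_1$-module $Q$ of finite $2$-power order with $Q_{U'}\cong Q_U\oplus B$.*

*Proof.* For each $m\ge0$ we find a module $Q(m)$ and a group $D_m$ with
$$Q(m)_U\cong\mathbb Z/2^m\oplus D_m,\qquad Q(m)_{U'}\cong\mathbb Z/2^{m+1}\oplus D_m.$$
Then $\bigoplus_{m<r}Q(m)$ works for $B=\mathbb Z/2^r$, and direct sums give the general case.

Let $Q(0)$ be the permutation module over $\mathbb F_2$ on the set $\mathbb Z/8$, modulo the sum of all basis vectors. The $U$-orbits have sizes $1,1,2,4$, and the $U'$-orbits have sizes $2,2,2,2$. Hence $Q(0)_U\cong(\mathbb Z/2)^3$ and $Q(0)_{U'}\cong(\mathbb Z/2)^4$.

For $m\ge1$, let $\mathcal O=\mathbb Z[\xi]$ with $\xi$ a primitive eighth root of unity. Let $(b,a)$ act on it by $\xi^k\mapsto\xi^{ak+b}$. Put
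$$Q(m)=\mathcal O/2^m(1+\xi^2)\mathcal O.$$
The ideal is $G_1$-stable, because $(1+\xi^2)\mathcal O=\sqrt2\,\mathcal O$.

On the basis $1,\xi,\xi^2,\xi^3$, the relations defining $\mathcal O_U$ are $\xi=\xi^3$ and $2\xi=2\xi^2=0$. Those defining $\mathcal O_{U'}$ are $\xi=-\xi^3$ and $2\cdot1=2\xi^2=0$. So both groups are isomorphic to $\mathbb Z\oplus(\mathbb Z/2)^2$. The coordinate of $\sum x_k\xi^k$ in $\mathbb Z$ is $x_0$ in the first case and $x_1-x_3$ in the second.

The ideal $(1+\xi^2)\mathcal O$ is defined by $x_0\equiv x_2$ and $x_1\equiv x_3\pmod 2$. On this ideal, $x_0$ takes all integer values, while $x_1-x_3$ takes exactly the even values. As $m\ge1$, the images of $2^m(1+\xi^2)\mathcal O$ in $\mathcal O_U$ and $\mathcal O_{U'}$ are $2^m\mathbb Z\oplus0$ and $2^{m+1}\mathbb Z\oplus0$ respectively. This gives the assertion, with $D_m=(\mathbb Z/2)^2$. ∎

**Proposition 7.** *For any finite abelian $2$-groups $B_1,\dots,B_n$, with $n\geq2$, there are a balanced frame and a group $C$ with $\mathrm{Cl}(K_i)\cong B_i\oplus C$ for all $i$.*

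*Proof.* Let $G_n=(\mathbb Z/8)^n\rtimes(\mathbb Z/8)^\times$, and let $u_1,\dots,u_n$ be the standard basis of $(\mathbb Z/8)^n$. Put
$$U_i=\{(\eta(a)u_i,a):a\in(\mathbb Z/8)^\times\}.$$
Conjugating $(0,a)$ by $(b,1)$ gives $((1-a)b,a)$, so $(\eta(a)u_i,a)$ is conjugate to $(0,a)$. Hence the sets $G_n/U_i$ all have the same permutation character.

The $U_i$ generate an elementary abelian group $H$, and each contains $U_0=\{(0,\pm1)\}$ with index $2$. The classes $s_i$ of $(4u_i,3)$ form a basis of $H/U_0$.

Choose a module $Q^{(j)}$ for $B_j$ by Lemma 6. Let $G_n$ act on it through the $j$-th projection $G_n\to G_1$. This projection maps $U_i$ onto $U'$ if $i=j$, and onto $U$ otherwise. So $Q=\bigoplus_jQ^{(j)}$ satisfies
$$Q_{U_i}\cong B_i\oplus\bigoplus_{j=1}^nQ^{(j)}_U.$$

Apply the theorem above to $\Gamma=Q\rtimes G_n$, and let $L/k$ be the resulting extension. Both fields are totally real. The fields $M=L^{Q\rtimes U_0}$ and $F=L^{Q\rtimes H}$, with the basis $s_i$, form a frame in which $K_i=L^{Q\rtimes U_i}$.

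The decomposition groups of $L/k$ are cyclic, and a finite set with an action of a cyclic group is determined by its permutation character. So $K_i\otimes_kk_v$ is independent of $i$ for every place $v$. Thus the frame is balanced.

The field $L$ is also the maximal unramified pro-$2$ extension of $K_i$. Therefore
$$\mathrm{Cl}_2(K_i)\cong(Q\rtimes U_i)^{\mathrm{ab}}\cong B_i\oplus(\mathbb Z/2)^2\oplus\bigoplus_jQ^{(j)}_U.$$
For odd $\ell$, we have
$$\mathrm{Cl}_\ell(K_i)\cong\mathrm{Cl}_\ell(L)^{Q\rtimes U_i}\cong\mathrm{Hom}_\Gamma(\mathbb Z_\ell[G_n/U_i],\mathrm{Cl}_\ell(L)).$$
This is independent of $i$, because $\mathbb Z_\ell[\Gamma]$-lattices are determined by their characters when $\ell\nmid|\Gamma|$. ∎

## 5. Proofs of the theorems

### Proof of Theorem A

Proposition 7 realises the $2$-parts of the $A_i$. It therefore suffices to prove the following claim and apply it once for each odd prime dividing $\prod_i|A_i|$.

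*Claim.* Let $p$ be odd. Suppose a balanced frame satisfies $\mathrm{Cl}(K_i)\cong B_i\oplus C$, where $p\nmid|B_i|$. Let $E_1,\dots,E_n$ be finite abelian $p$-groups. Then finitely many $p$-surgeries produce a balanced frame whose fields have class groups $B_i\oplus E_i\oplus C^*$, with $C^*$ independent of $i$.

By Lemmas 1 and 2, all $p$-surgeries preserve balance and add only a common summand away from $p$. By (2), it remains to reach a frame with $Y_i\cong E_i\oplus D$ for some $D$.

Say that a frame has *level $k$* if there is a group $D$ with $Y_i\cong p^kE_i\oplus D$ for all $i$. The initial groups $\mathrm{Cl}_p(K_i)$ are isomorphic, so the initial $Y_i$ are isomorphic by cancellation. The initial frame thus has level $k$ for all large $k$.

Suppose a frame has level $k+1$, with common summand $D$. Put $r_i=\operatorname{rk}p^kE_i$ and $e=1+\max_i r_i$, and assume $e\le[F:\mathbb Q]$. Apply Proposition 3 with $t$ large, with $e_{\alpha_i}=e-r_i$, and with $e_\psi=e$ for the other $\psi\in\Psi$. The sum defining $Y_i$ has $2^{n-1}-1$ terms, and it includes $\alpha_j$ exactly when $j=i$. Hence
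$$pY_i'\cong p^{k+1}E_i\oplus D,\qquad\operatorname{rk}Y_i'=r_i+(2^{n-1}-1)(t-e).$$
For large $t$, there is a $p$-group $D'$ of rank $(2^{n-1}-1)(t-e)$ with $pD'\cong D$. The groups $Y_i'$ and $p^kE_i\oplus D'$ have equal ranks and isomorphic multiples by $p$, so they are isomorphic. The new frame therefore has level $k$.

As long as all $p^kE_i$ vanish, we have $e=1$ and the assumption on $[F:\mathbb Q]$ is automatic. Each surgery multiplies $[F:\mathbb Q]$ by $p$. So if we start at a sufficiently high level, this degree exceeds every $\operatorname{rk}E_i$ before any $p^kE_i$ becomes nonzero. We can then descend to level $0$. ∎

### An explicit starting frame

Let $K$ be the totally real quartic field of discriminant $725$, defined by $x^4-x^3-3x^2+x+1$. It contains $F=\mathbb Q(\sqrt5)$. Its Galois closure $M$ has dihedral group of order $8$ over $\mathbb Q$. The group $\mathrm{Gal}(M/F)$ has as a basis two reflections $s_1,s_2$ that are conjugate in $\mathrm{Gal}(M/\mathbb Q)$. This gives a balanced frame $\mathcal F_0$ with
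$$K_1\cong K_2\cong K,\qquad F_\gamma=\mathbb Q(\sqrt5,\sqrt{29}),\qquad f=2.$$

We have $h(K)=1$, because the Minkowski bound is less than $3$ and the prime $2$ is inert. The quadratic subfields of $F_\gamma$ have class numbers $1$, $1$ and $4$. Decomposing into eigenspaces shows that $\mathrm{Cl}_p(F_\gamma)=0$, and then that $\mathrm{Cl}_p(M)=0$, for every odd $p$.

For $n=2$ we have $\Psi=\{\alpha_1,\alpha_2\}$ and $Y_i=\mathrm{Cl}_p(M)^{\alpha_i}$.

### Proof of Theorem B

Apply Proposition 3 to $\mathcal F_0$ with $e_{\alpha_1}=1$, $e_{\alpha_2}=2$ and any $t\ge2$. The fields $K_1',K_2'$ have degree $4p$, and they are locally isomorphic by Lemma 1. We have
$$Y_1'\cong(\mathbb Z/p)^{t-1},\qquad Y_2'\cong(\mathbb Z/p)^{t-2}.$$
By (2) and Lemma 2, $\mathrm{Cl}(K_1')\cong\mathrm{Cl}(K_2')\oplus\mathbb Z/p$. The $p$-ranks are unbounded as $t$ grows, so we obtain infinitely many pairs. ∎

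### Proof of Theorem C

Start with $\mathcal F_0$ and apply Proposition 3 repeatedly, including its last assertion, with $t=e_{\alpha_1}=e_{\alpha_2}=1$. This gives balanced frames with $\mathrm{Cl}_p(M)=0$ and $f=[F:\mathbb Q]$ arbitrarily large.

(1) Let $A_1,A_2$ be finite abelian $p$-groups killed by $p^m$. Put $t=1+\max_i\operatorname{rk}A_i$, and start from such a frame with $f>t$. It satisfies $Y_i\cong p^mA_i$ and $p\nmid h(F_\gamma)$.

Suppose that $Y_i\cong p^{k+1}A_i$ and $p\nmid h(F_\gamma)$. Put $e_{\alpha_i}=t-\operatorname{rk}p^kA_i$. Then $1\le e_{\alpha_i}\le t\le f-1$. Also $d_{\alpha_i}+e_{\alpha_i}\le t$, since $\operatorname{rk}p^{k+1}A_i\le\operatorname{rk}p^kA_i$. Proposition 3 gives a surgery with $Y_i'\cong p^kA_i$ and $p\nmid h(F'_\gamma)$.

After $m$ steps we have $Y_i\cong A_i$ and $\mathrm{Cl}_p(F)=0$. Hence $\mathrm{Cl}_p(K_i)\cong A_i$ by (2).

(2) Start from a balanced frame with $\mathrm{Cl}_p(M)=0$ and $f$ large. Apply Proposition 3, including its last assertion, with $t=e_{\alpha_2}=f-1$ and $e_{\alpha_1}=1$. Then $\mathrm{Cl}_p(K_2')=0$, while $K_1'$ has degree $2pf$ and $\operatorname{rk}\mathrm{Cl}_p(K_1')=f-2$.

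By the Golod–Shafarevich theorem [R], a number field of degree $d$ has an infinite $p$-class field tower if its class group has $p$-rank at least $2+2\sqrt{d+1}$. This holds for $K_1'$ when $f$ is large. ∎
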